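\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Periodic and chaotic escape paths through a fractal basin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Noise-induced escape through a fractal basin boundary is studied for
smooth maps of any dimension. It is proved that the most probable
escape path to a hyperbolic saddle with one unstable direction
converges to a single periodic orbit, as was found earlier in
simulations. This mechanism is shown not to be generic when there are
$u\ge2$ unstable directions: in an open set of maps the optimal path is
chaotic for almost all parameter values. Under a bunching condition,
the limit set of the path has unstable dimension at most $u-1$, and
this bound is sharp for every $u$.
\end{abstract}

\maketitle

Weak noise can carry a system from one attractor to another across a
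fractal basin boundary (FBB) that contains infinitely many unstable
orbits~\cite{McDonald}. Silchenko, Beri, Luchinsky and
McClintock~\cite{SBLM03} found numerically that, in the Holmes map, the
most probable escape path (MPEP) selects just one of them, the
accessible periodic orbit~\cite{Grebogi}. They proposed that this
mechanism is generic, and later gave evidence for it in flows and for
locally connected boundaries~\cite{SBLM05}. To our knowledge it has
been neither proved nor refuted. In particular, one would like to know:
(i) why a periodic orbit is selected; (ii) whether this persists in
higher dimensions and for noninvertible maps; and (iii) if it does not,
what general rule takes its place.

For weak Gaussian noise the MPEP minimizes a quadratic
action~\cite{Grassberger,Kifer,Graham}. This principle has been used to
study escape assisted by chaotic saddles~\cite{KrautFeudel} and escape
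from nonhyperbolic attractors~\cite{KrautGrebogi}. Two other lines of
work favour a periodic answer. On surfaces, the edges of a hyperbolic
saddle are formed by invariant manifolds of periodic
points~\cite{Newhouse} (see also \cite{Alligood}), and orbits that
optimize a time average are typically periodic~\cite{Hunt,Contreras}.
On the other hand, aperiodic optimal paths are known in economics, for
suitably chosen cost functions~\cite{Boldrin,Kamihigashi}. In the
escape problem the cost is dictated by the noise.

In this Letter we show that the answer depends on the number $u$ of
unstable directions. For a hyperbolic saddle with $u=1$ we prove that
the MPEP converges to a periodic orbit. For every $u\ge2$ we construct
an open set of maps in which the MPEP is almost surely chaotic. The
examples include noninvertible maps of the plane and diffeomorphisms of
$\mathbb R^3$. What the two cases share is a geometrical property: the
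limit points of the path are exposed on one side.

We consider the system
\begin{equation}
z_{n+1}=f(z_n)+M\xi_{n+1},\qquad S=\tfrac12\sum_n|\xi_n|^2,
\label{map}
\end{equation}
where $f$ is a $C^2$ map of $\mathbb R^d$, $M$ is a constant matrix, and
$S$ is the action of a realization of the Gaussian force $\xi_n$. We
assume controllability: for some $k$, the derivative of $z_{n+k}$ with
respect to $(\xi_{n+1},\dots,\xi_{n+k})$ always has rank $d$. This holds
for $M=I$, and with $k=2$ for the noisy Holmes map of \cite{SBLM03}.

Let $A=\bigcap_{n\ge0}f^n(U)$ be an attractor, with $U$ compact and
$f(U)\subset\mathrm{int}\,U$, and let $B$ be its basin. An \emph{escape
path} is a solution of (\ref{map}) of finite action that tends to $A$
as $n\to-\infty$ but not as $n\to+\infty$. An MPEP is an escape path of
least action. Its set $G$ of limit points as $n\to+\infty$ will be
called its \emph{gate}. Since $\xi_n\to0$, the gate of a bounded path
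satisfies $f(G)=G$.

Let $\Lambda$ be a compact hyperbolic set outside $B$, with unstable
spaces $E^u$ of dimension $u\ge1$. We call it \emph{bunched} if, in an
adapted metric,
\begin{equation}
\|Df|_{E^u}\|\;\|(Df|_{E^u})^{-1}\|^2<1\quad\text{on }\Lambda .
\label{bunch}
\end{equation}
For $u=1$ this is automatic. Balls in a local unstable manifold
$W^u_{\rm loc}(a)$ are defined using the coordinates of $E^u(a)$.

\medskip
\textbf{Theorem 1.} \emph{Let $f$ be a diffeomorphism, and let an MPEP
approach a bunched hyperbolic set $\Lambda$.}

\emph{(a) Every $a\in G$ lies on the boundary of an open ball in
$W^u_{\rm loc}(a)$, of fixed radius, that misses
$W^s_{\rm loc}(\Lambda)$. The gate meets each local unstable manifold
in a set of Hausdorff dimension at most $u-1$.}

\emph{(b) If $u=1$, the gate is a single periodic orbit.}

\emph{(c) If every point of $W^u(\Lambda)\setminus\Lambda$ lies in $B$
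or in the basin of an attractor disjoint from $A$, then the balls in
(a) lie in $B$. Every gate point is then accessible from $B$.}
\medskip

\emph{Proof.} We vary finitely many forces and freeze all later ones.
Take a late time $n_0$ and a long window of times ending at $n_0$ that
contains a nonzero force. By controllability, a nonempty open set of
$u$-parameter linear variations of these forces makes $z_{n_0}$ sweep
out a small disc tangent to the unstable cone. Choose one along which
$dS\ne0$.

At each later time use coordinates centred at $z_n$, with axes given by
the splitting $E^u\oplus E^s$ at a nearest point of $\Lambda$. The
forced maps $f+M\xi_{n+1}$ then fix the origin, have bounded second
derivatives, and have hyperbolic linear parts that become block
diagonal as $n\to\infty$. We use the standard properties of the graph
transform~\cite{Katok}. The images of the disc, cut at each step to a
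box of small fixed size, eventually become graphs $\Delta_n$ over a
fixed ball in $E^u$, with uniformly bounded first and second
derivatives. If $z_n\to a$ along a subsequence, then
$\Delta_n\to W^u_{\rm loc}(a)$ in $C^1$.

The point of $\Delta_n$ with coordinate $v$ lies on a varied path,
whose action exceeds that of the MPEP by an amount $\sigma_n(v)$. We
have $\sigma_n(0)=0$, $\lambda_n=\nabla\sigma_n(0)\ne0$ and
$\sigma_{n+1}=\sigma_n\circ T_n$, where $T_n:\Delta_{n+1}\to\Delta_n$
inverts the forced map. Suppose that $|T_n(v)|\le L_n|v|$ and
$|T_n(v)-T_n'(0)v|\le C|v|^2$. Substitution shows that a bound
$\sigma_n(v)\le\lambda_n\cdot v+k_n|v|^2$ propagates with
\begin{equation}
\lambda_{n+1}=T_n'(0)^T\lambda_n,\qquad
k_{n+1}=C|\lambda_n|+L_n^2k_n .
\label{transport}
\end{equation}
Hence $K_n=k_n/|\lambda_n|$ obeys
\[
K_{n+1}\le\|T_n'(0)^{-1}\|\,(C+L_n^2K_n).
\]
By (\ref{bunch}), for small boxes and large $n$ the coefficient of
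$K_n$ is bounded by a constant less than one. So $K_n\le K$ for some
$K$, and $\sigma_n<0$ on the ball
$\lambda_n\cdot v+K|\lambda_n||v|^2<0$. This ball has radius $1/(2K)$,
has $z_n$ on its boundary, and fits in $\Delta_n$ if $K$ is taken
large. Passing to a subsequence gives a limiting ball at each $a\in G$.

Suppose that a point of the limiting ball lay on $W^s_{\rm loc}(a')$,
with $a'\in\Lambda$. A small closed disc about it, inside the ball, is
stretched by some iterate $f^k$ across the box centred at $f^k(a')$.
For large $n$ in the subsequence, the forced maps do the same to the
nearby disc in $\Delta_n$. When the force is small, a disc tangent to
the unstable cone that crosses one box has an image crossing the next.
Nested preimages therefore give a point of $\Delta_n$ with $\sigma_n<0$
whose forced orbit stays near $\Lambda$ for ever. This is an escape
path cheaper than the MPEP, a contradiction. The same contradiction
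arises if a point of the ball lies in the basin of another attractor,
because nearby points remain trapped there under small forces. This
proves (c) and the first part of (a).

Let $v,v'$ be nearby gate points on one local unstable manifold, whose
balls have normals close to a unit vector $\nu$. Each point lies
outside the other's ball, so $|\nu\cdot(v-v')|\le|v-v'|/2$. The gate
points on this manifold are thus covered by finitely many Lipschitz
hypersurfaces, which completes (a).

For $u=1$ we argue in the spirit of \cite{Newhouse}. Local stable
manifolds are now hypersurfaces, and those crossing a very small box
are linearly ordered. If three of them carried gate points in the box,
the unstable curve of the middle point would meet the other two at
short distances on both sides, contrary to (a). Hence $G$ is covered by
finitely many local stable manifolds. Their images shrink to points and
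$f^n(G)=G$, so $G$ is finite. A finite limit set of a path with
$\xi_n\to0$ is a single cycle. $\square$

For $u\ge2$ the normal to the exposing ball can turn, and we now arrange
for it to turn chaotically. From here on $M=I$. Fix integers
$d\ge u\ge2$ and $N\ge10$, and put $m=u-1$, $R=100$ and
\[
\kappa=\frac N2,\qquad \rho=\frac1{200mN},\qquad
\beta=\frac\rho\kappa=\frac1{100mN^2}.
\]
Note that $\rho^2\le\beta/400$. Write $z=(\zeta,w)$ and $\zeta=(x,y)$,
with $x\in\mathbb R^m$, $y\in\mathbb R$ and $w\in\mathbb R^{d-u}$. Let
$t=y-|x|^2/2$ be the height above a paraboloid, and set
\[
\Omega=\{t\ge-5\beta,\ y\le1\},\quad Q_k=\{|x|\le k,\ |y|\le k\}.
\]
Let $c_j$ run over the points of $(mN)^{-1}\mathbb Z^m$ in the closed
unit ball, and define the affine contractions
\begin{equation}
g_j(X,Z)=\big(c_j+\rho X,\ \tfrac12|c_j|^2+\rho\,c_j\cdot X+\beta Z\big).
\label{branches}
\end{equation}
The sets $P_j=g_j(Q_3)$ are disjoint thin plates in $\Omega$, tangent
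to the paraboloid. On $P_j$ we have $|x-c_j|\le3\rho$ and
$|t|\le4\beta$. We call $P_j\times\{|w|\le1\}$ the $j$th \emph{cell}.

We need a smooth bounded map $F$ of $\mathbb R^u$ with three properties:

(F1) $F=(0,-R)$ outside $\Omega$.

(F2) $F=g_j^{-1}$ on $P_j$.

(F3) If $t\le N^{-2}$ and $F(\zeta)\in Q_2$, then $\zeta$ lies in some
$P_j$.

\noindent One such map is
\begin{equation}
F=\big(\alpha(Y)\phi(x_1),\dots,\alpha(Y)\phi(x_m),\,Y\big).
\label{model}
\end{equation}
Here $\alpha(-R)=0$ and $\alpha=1$ on $[-3,\infty)$. The function
$\phi$ has period $1/(mN)$, and $\phi(s)=s/\rho$ for $|s|\le4\rho$. In
each column $|X|<4$, where $(X,Z)=g_j^{-1}(\zeta)$, we take
\[
Y=-R+\chi(X)\,[R+H(Z)],
\]
and elsewhere $Y=-R$. The cutoff $\chi$ equals 1 for $|X|\le3$ and is
supported in $|X|<4$. The function $H$ satisfies $H(Z)=Z$ on $[-3,3]$,
$|H|\ge3$ for all other $Z\le200m$, and $H=-R$ outside $[-4,201m]$.
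Since $t=\beta Z-\rho^2|X|^2/2$, the support of $Y+R$ lies in $\Omega$,
which gives (F1), and (F2) is immediate. In (F3) the hypotheses give in
turn $\alpha(Y)=1$, $|X|\le2$, $Y=H(Z)$ with $Z<200m$, and $|Z|\le2$.

Put $f_0(z)=(F(\zeta),0)$, and fix a closed ball containing the
$2R$-neighbourhood of its range. Let $\mathcal U$ be the open set of
$C^2$ maps $f$ with $|f-f_0|<\epsilon$ on this ball and
$\|f-f_0\|_{C^2}<\epsilon$ on the cells. We take $\epsilon$
sufficiently small; constants in $O(\epsilon)$ depend only on $d,u,N$.
Each $f\in\mathcal U$ has an attractor $A$, whose trapping region $U$
is the $\epsilon$-ball about $o=(0,-R,0)$. The full orbits that stay in
the cells form a horseshoe $\Lambda$ with $u$ unstable directions. It
is bunched, because $\|Dg_j\|<2\rho$ and $\|Dg_j^{-1}\|<2/\beta$.

As a control parameter we use a displacement of the attractor. Let
$\gamma$ be a similarity of $\mathbb R^d$, that is, a combined
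translation, rotation and dilation. Define
$f_\gamma=\gamma f\gamma^{-1}$ for $|z-o|\le1$ and $f_\gamma=f$ for
$|z-o|\ge2$, interpolating with a fixed cutoff. We restrict $\gamma$ to
a small neighbourhood of the identity, in which $f_\gamma\in\mathcal U$.

\medskip
\textbf{Theorem 2.} \emph{Let $f\in\mathcal U$. For every $\gamma$ the
map $f_\gamma$ has an MPEP, and all its MPEPs approach $\Lambda$. For
Lebesgue almost every $\gamma$ the following hold.}

\emph{(a) Along any MPEP, every limit of the distributions
$n^{-1}\sum_{k=0}^{n-1}\delta_{z_k}$ has Kolmogorov--Sinai entropy at
least $(u-1)\ln(N/3)$. In particular, no MPEP converges to a periodic
orbit.}

\emph{(b) If $f$ is a diffeomorphism, the MPEP is unique up to a shift
of time, and its gate meets some local unstable manifold in a set of
Hausdorff dimension at least}
\begin{equation}
(u-1)\,\frac{\ln(N/3)}{\ln[400(u-1)N]} .
\label{dim}
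\end{equation}
\medskip

As $N\to\infty$, (\ref{dim}) tends to the upper bound of Theorem~1.

Before giving the proof we check that this class contains the systems
of interest. Properties (F1)--(F3) leave $F$ free in the upper part of
$\Omega$. Take a closed interval $J\subset(4\rho,1/(mN)-4\rho)$, and
modify $Y$ locally so that $Y=1/2$ on $J^m\times[0.4,0.6]$. Let $\phi$
be constant, equal to $x_*$, near an interior point $x_*$ of $J$, and
let it map two other disjoint subintervals of $J$ affinely onto
$[-2,2]$. Every $f\in\mathcal U$ then has a second attractor $A'$ near
$o'=(x_*,\dots,x_*,1/2,0)$. The two subintervals create another
horseshoe, which survives $C^1$-small perturbations and whose unstable
curves enter both basins. Its stable set, a Cantor set of
hypersurfaces, belongs to the boundary of both basins. That boundary is
therefore fractal, of dimension greater than $d-1$.

For $d\ge u+1$ the class contains diffeomorphisms. Apply in succession,
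with $i=1,\dots,m$, the invertible maps
\begin{align*}
(y,w_1)&\mapsto\big(Y(x,y)+bw_1,\ by\big),\\
(x_i,w_1)&\mapsto\big(\alpha(y)\phi(x_i)+bw_1,\ bx_i\big),
\end{align*}
each of which fixes the other coordinates, and multiply the remaining
components of $w$ by $b$. As $b\to0$ the composition tends to $f_0$ in
$C^2$ on bounded sets. Finally, only $C^0$-closeness is required near
$o$ and $o'$. The sinks there may thus be replaced by small copies of
any chaotic attractor that has a ball as a trapping region.

\emph{Proof of Theorem 2.} We first locate the MPEP of an arbitrary
$f\in\mathcal U$. There is a fixed point within $O(\epsilon)$ of the
origin, and a single jump from $A$ onto it costs $R^2/2+O(\epsilon)$.
Consider any escape path that costs no more. Its forces are less than
$R+1$, so it stays in the ball on which $|f-f_0|<\epsilon$. By (F1),
each entry of $\zeta_n$ into $\Omega$ needs a force with $y$-component
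at least $R-5\beta-\epsilon$, so at most one entry is affordable. A
path that is eventually outside $\Omega$ returns to $A$. Hence the path
enters exactly once, say at $n=0$, and remains inside. We call
$(q,z_0)$, where $q=f(z_{-1})\in U$, its \emph{jump}.

The squares of all other force components sum to at most
$10\beta R+O(\epsilon)<1/9$. Consequently $|\xi_n|<1/3$ for $n\neq0$,
and
\begin{equation}
\begin{aligned}
&|z_n-o|\le\tfrac13+\epsilon &&(n<0),\\
&\zeta_n\in\Omega,\quad F(\zeta_n)\in Q_2,\quad |w_n|\le1 &&(n\ge0).
\end{aligned}
\label{local}
\end{equation}
A minimizing sequence, aligned at the jump, has a pointwise convergent
subsequence. By Fatou's lemma and (\ref{local}), its limit is an MPEP.

Call a graph $w=\psi(\zeta)$ over $Q_2$ \emph{flat} if $\psi$ and its
first two derivatives are bounded by 1. Write
$\xi=(\xi^\parallel,\xi^\perp)$ for the $\zeta$ and $w$ parts of a
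force, and let $|\xi|<1/3$. On $P_j$ the map
$\zeta\mapsto f(\zeta,\psi(\zeta))+\xi$ is $O(\epsilon)$-close in $C^2$
to $(g_j^{-1}(\zeta),0)+\xi$. Its image over $Q_2$ is therefore a flat
graph of slope $O(\epsilon)$, and the inverse map $T:Q_2\to P_j$ is
\begin{equation}
T(\zeta)=g_j(\zeta-\xi^\parallel)+O(\epsilon)\quad\text{in }C^2 .
\label{inverse}
\end{equation}
It has Lipschitz constant at most $2\rho$. By nesting, each flat graph
contains a point that follows any prescribed sequence of cells under
any prescribed forces smaller than $1/3$.

We now show that an MPEP stays in the cells for $n\ge0$. Vary only
$\xi_0^\parallel$, so that $z_0$ sweeps out the graph
$\Delta_0=\{w=w_0\}$. We prove by induction that the varied paths sweep
out a flat graph $\Delta_n$ through $z_n$, on which the excess action
satisfies
\begin{equation}
\begin{gathered}
\sigma_n(\zeta_n+v)\le\lambda_n\cdot v+\bar r_n|v|^2/100,\\
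\lambda_n=\bar r_n(-\bar p_n,1),\quad \bar r_n>0,\quad|\bar p_n|\le3/4 .
\end{gathered}
\label{induction}
\end{equation}
For $n=0$ the excess is $\xi_0^\parallel\cdot v+|v|^2/2$, with
$\bar r_0>99$ and $|\bar p_0|<1/100$, so (\ref{induction}) holds.

Assume it at time $n$, and choose $j$ with $|c_j-\bar p_n|\le1/(2N)$.
Some point of $\Delta_n$, with coordinate $\zeta'=\zeta_n+v\in P_j$,
stays in the cells for ever under the frozen forces. It belongs to an
escape path, so $\sigma_n(\zeta')\ge0$. Consider the function
\[
(t+5\beta)+\tfrac12|x-\bar p_n|^2=y-\bar p_n\cdot x+\text{const},
\]
and let $\Phi,\Phi'$ be its values at $\zeta_n,\zeta'$. Then
\[
\Phi'\le9\beta+\tfrac12\big(\tfrac1{2N}+3\rho\big)^2<0.23N^{-2}.
\]
On $\Omega$ we have $0\le t+5\beta\le2$ and $|x|\le3/2$. The
differences between the two points thus obey
$|\delta x|^2\le4(\Phi+\Phi')$, $|\delta t|^2\le2(\Phi+\Phi')$ and
$|\delta y|\le|\delta t|+\frac32|\delta x|$, whence
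$|v|^2\le26(\Phi+\Phi')$. Now (\ref{induction}) gives
\[
0\le\Phi'-\Phi+0.26\,(\Phi+\Phi'),
\]
so $\Phi<N^{-2}/2$. It follows that $t_n<N^{-2}$ and
$|x_n-\bar p_n|<1/N$. By (F3) and (\ref{local}), $z_n$ lies in a cell
$j_n$, and $|\bar p_n-c_{j_n}|<1.02/N$.

We take $\Delta_{n+1}$ from the image of $\Delta_n$ over $P_{j_n}$.
Equations (\ref{transport}) and (\ref{inverse}) give
$\bar r_{n+1}=[\beta+O(\epsilon)]\bar r_n$ and
\begin{equation}
\bar p_{n+1}=\kappa\,(\bar p_n-c_{j_n})+O(\epsilon).
\label{slope}
\end{equation}
Thus $|\bar p_{n+1}|\le0.51+O(\epsilon)$. The new quadratic coefficient
is $[4\rho^2/100+O(\epsilon)]\bar r_n<\bar r_{n+1}/100$. This closes
the induction and shows that $G\subset\Lambda$.

Equation (\ref{slope}) contains the mechanism. The path must visit a
plate that faces the force, and each visit magnifies the remaining
misalignment by $\kappa$. To make use of this we turn to the
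Hamiltonian equations. Stationarity of $S$ in $z_n$ gives
\begin{equation}
\xi_n=Df(z_n)^T\xi_{n+1},\qquad z_{n+1}=f(z_n)+\xi_{n+1}.
\label{hamilton}
\end{equation}
In the cells, $|\xi_n^\perp|\le O(\epsilon)|\xi_{n+1}|$ and
$|\xi_n^\parallel|\ge|\xi_{n+1}^\parallel|/(2\rho)-O(\epsilon)|\xi_{n+1}|$.
If $|\xi_n^\perp|>|\xi_n^\parallel|$ held at one time $n\ge0$, it would
therefore hold at all later times and the force would grow
exponentially, which is impossible. Hence
$|\xi_n^\perp|=O(\epsilon)|\xi_n^\parallel|$. By (\ref{transport}) and
(\ref{hamilton}), $\lambda_n$ is the restriction of the covector
$\xi_n$ to $\Delta_n$. We may thus write
\[
\xi_n=r_n(-p_n,1,e_n),\qquad r_n>0,\ |p_n|\le1,\ e_n=O(\epsilon),
\]
and (\ref{hamilton}) becomes
\begin{align}
p_n&=c_{j_n}+p_{n+1}/\kappa+O(\epsilon),\qquad e_n=O(\epsilon),\nonumber\\
\zeta_n&=g_{j_n}\big(\zeta_{n+1}-r_{n+1}(-p_{n+1},1)\big)+O(\epsilon),
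\label{cross}\\
r_{n+1}&=[\beta+O(\epsilon)]r_n,\quad
w_{n+1}=r_{n+1}e_{n+1}+O(\epsilon).\nonumber
\end{align}
Each error term is a function of $(z_n,p_{n+1},e_{n+1})$ with Lipschitz
constant $O(\epsilon)$. Also $r_{n+1}\le2\beta R\le1/50$.

Consider two MPEPs, possibly for different $\gamma$, whose itineraries
begin with the same word $j_0\dots j_{n-1}$. They obey the same
equations (\ref{cross}), since $f_\gamma=f$ on the cells. Let $E_k$ be
the largest of the norms of their differences in $p,e,\zeta,r,w$ at
time $k$, and put $\theta=3/N$. If $k<n$ and the largest difference is
in $p$, $e$ or $\zeta$, the first two lines of (\ref{cross}) give
\[
E_k\le E_{k+1}/\kappa+O(\epsilon)(E_k+E_{k+1}),
\]
so $E_k\le\theta E_{k+1}$. If $0<k\le n$ and it is in $r$ or $w$, the
last line gives
\[
E_k\le\beta E_{k-1}+E_k/50+O(\epsilon)(E_{k-1}+E_k),
\]
so $E_k\le\theta E_{k-1}$. If $E_0$ exceeds both $|\delta r_0|$ and
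$|\delta w_0|$, the first alternative holds at $k=0$. It then holds at
every $k<n$, because growth at one step excludes the second alternative
at the next. As $E_n$ is bounded, in all cases
\begin{equation}
E_0\le\max\big(|\delta r_0|,\,|\delta w_0|,\,C\theta^n\big).
\label{thin}
\end{equation}
Put $\eta=\theta^n$. Since $(r_0,w_0)$ has $d-m$ components, the jumps
$(q,z_0)\in\mathbb R^{2d}$ that precede a given word are covered by
$O(\eta^{m-d})$ balls of radius $\eta$.

We next bound the set of jumps that the attractor can supply, without
any assumption on its internal dynamics. For an MPEP of $f_\gamma$, let
$S_-$ and $S_+$ be the actions spent at $n<0$ and $n>0$. Put
$\hat q=\gamma^{-1}q$, $\hat z=\gamma^{-1}z_0$ and $\hat S=S_-/s^2$,
where $s$ is the dilation factor of $\gamma$. Let primes refer to an
MPEP of $f_{\gamma'}$. By (\ref{local}), the image of its past under
$\gamma\gamma'^{-1}$ is an admissible past for $f_\gamma$, with action
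$s^2\hat S'$. Substituting it for the past of the first path cannot
lower the action, so
\begin{equation}
\hat S+\tfrac12|\hat z-\hat q|^2\le\hat S'+\tfrac12|\hat z-\hat q'|^2 .
\label{swap}
\end{equation}
Adding the same inequality with the roles exchanged gives
$(\hat z-\hat z')\cdot(\hat q-\hat q')\ge0$. As in Minty's
parametrization of monotone sets~\cite{Minty}, the pair
$(\hat q,\hat z)$ is then a Lipschitz function of
$\hat q+\hat z\in\mathbb R^d$. All these pairs, for all $\gamma$
together, are therefore covered by $O(\eta^{-d})$ balls of radius
$\eta$.

Similarities act transitively on pairs of distinct points. The map
$\gamma\mapsto(\gamma\hat q,\gamma\hat z)$ is thus a submersion,
uniformly over our pairs, which are bounded and have
$|\hat z-\hat q|>R/2$. The $\gamma$ that carry some point of a given
ball of the second cover into a given ball of the first have measure
$O(\eta^{2d})$. Summing over the $O(\eta^{m-2d})$ pairs of balls, we
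obtain for the outer measure
\begin{equation}
\big|\{\gamma:\text{some MPEP begins with }j_0\dots j_{n-1}\}\big|
\le C\theta^{mn},
\label{word}
\end{equation}
with $C$ independent of the word and of $n$.

Part (a) follows by a counting argument of Bowen's
type~\cite{Bowen}. Fix an integer $\ell$ and a rational number $h$ with
$0<h<m\ln(1/\theta)$. Call a word of length $n$ \emph{simple} if the
frequencies of its overlapping blocks of length $\ell$ have Shannon
entropy less than $h\ell$. By concavity of entropy, the same is true of
one of its $\ell$ divisions into non-overlapping blocks. There are only
polynomially many frequency tables, and each table of entropy less than
$h\ell$ is realized by at most $e^{hn}$ sequences of blocks. So there
are at most $e^{hn}$ simple words, up to a polynomial factor in $n$.

By (\ref{word}) and the Borel--Cantelli lemma, for almost every
$\gamma$ and all $h,\ell$, every MPEP has only finitely many simple
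initial words. Any limiting distribution $\mu$ is invariant, since
$\xi_n\to0$. The cells are disjoint and compact, so the block
frequencies converge to those of $\mu$ along the corresponding
subsequence. The $\ell$-block entropy of $\mu$ is therefore at least
$\ell m\ln(N/3)$ for every $\ell$. This proves (a).

For (\ref{dim}), choose an ergodic component of $\mu$, carried by $G$,
whose symbolic process has entropy $h\ge m\ln(N/3)$. Points of
$\Lambda$ with a common past itinerary lie on one flat unstable graph.
If two of them first enter different cells at time $n$, their
separation at that time has $|\delta x|\ge1/(2mN)$ and
$|\delta y|\le2|\delta x|$. The inverse maps (\ref{inverse}) preserve
the second inequality and multiply $|\delta x|$ by at least $\rho/2$.
So, for a fixed small $c$, points of $\Lambda$ on this graph that are
within $c(\rho/2)^n$ of each other share their first $n$ symbols. By
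the ergodic theorem, the conditional probability of these symbols,
given the past, is almost surely $e^{-hn+o(n)}$. The mass distribution
principle now gives dimension at least $h/\ln(2/\rho)$, which is at
least (\ref{dim}).

It remains to prove uniqueness. Let $S(\gamma)$ be the least action.
Moving the past of an MPEP by a further similarity $\gamma_1$, with
dilation factor $s_1$, gives
\[
S(\gamma_1\gamma)\le s_1^2S_-+\tfrac12|z_0-\gamma_1q|^2+S_+ ,
\]
with equality when $\gamma_1$ is the identity. Hence $S$ is locally
Lipschitz, and so is differentiable almost everywhere. At such a
$\gamma$ the derivative of the right-hand side must be the same for all
MPEPs. Translations show that two MPEPs have the same $\xi_0$.
Rotations then show that $q'-q=\tau\xi_0$, and we label the paths so
that $\tau\ge0$. Dilations give $2(S_-'-S_-)=\tau|\xi_0|^2$. Inserting
these relations in (\ref{swap}) yields $\tau\le\tau^2$. But $\tau<1$,
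since $q,q'\in U$, and so $\tau=0$. The two paths have the same
$(z_0,\xi_0)$. For a diffeomorphism, (\ref{hamilton}) then determines
them at all times. $\square$

In the two-attractor examples these chaotic paths are also the optimal
routes from $A$ to $A'$. Every flat graph meets both basins, and
$\Delta_n$ is swept out by changes of size $O((2\rho)^n)$ in $\xi_0$.
An arbitrarily small addition to the action therefore completes the
transition. The same stretching, with zero forces, shows that every
point of $\Lambda$ lies on the common boundary of the two basins.

In conclusion, the periodic escape mechanism proposed in \cite{SBLM03}
holds in any dimension for hyperbolic saddles with one unstable
direction. With two or more unstable directions it fails, for almost
all parameter values, throughout an open set of maps. The direction of
the optimal force then obeys the expanding law (\ref{slope}), and the
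gate is a fractal set of positive entropy whose unstable dimension can
be arbitrarily close to the bound $u-1$. The optimal itinerary is
correspondingly sensitive: by (\ref{word}), prescribing its first $n$
steps confines the parameters to an exponentially small set, which
matters for the design of minimum-energy controls. Our results concern
the minimizers of the action and do not treat corrections at finite
noise intensity. Theorem~1 assumes hyperbolicity, which we have not
verified for the parameter values of the Holmes map used in
\cite{SBLM03}.

\end{document}
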